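\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}

\newcounter{step}[section]
\renewcommand{\thestep}{\thesection.\arabic{step}}
\newcommand{\step}{\par\addvspace{\baselineskip}\refstepcounter{step}%
\noindent\textbf{\thestep}\ }

\newcommand{\cB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\edge}[1]{\;\overset{#1}{\rule[.55ex]{2.4em}{.4pt}}\;}
\newcommand{\ed}[2]{\,\overset{#1}{\underset{\mathrm{#2}}%
{\rule[.55ex]{2.1em}{.4pt}}}\,}

\title{Finite dimensional rank 2 Nichols algebras of diagonal type:
A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
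Heckenberger's list of the diagonal braidings of rank 2 with finite
dimensional Nichols algebra, in characteristic zero, is derived from a few
commutator identities on one finite dimensional vector space and the triangle
inequality in the plane. Neither PBW bases nor root systems are used.
\end{abstract}

\section{Introduction}

Consider a two-dimensional Yetter--Drinfel'd module $V$ of diagonal type over
a field of characteristic zero. Andruskiewitsch asked for which $V$ the Nichols
algebra $\cB(V)$ has finite dimension \cite[Question~5.40]{A}. Heckenberger
answered this in two papers. The examples are constructed in \cite{H1}, and the
main theorem of \cite{H2} says that there are no others. We give a new proof of
the latter result, which is recalled as Theorem~\ref{t-main} below.

The original proof rests on long computations with subquotients of $\cB(V)$.
A second proof \cite{H4} uses the Weyl groupoid \cite{H3} and Kharchenko's PBW
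theorem \cite{K}, but still needs some of these computations. The simplest
method known to us is that of Wang and Heckenberger \cite{WH}, written there
for positive characteristic; see also \cite[Ch.~15]{HS}. It passes through
three layers of theory before the structure constants are examined.
First, the reflection theory of Nichols algebras attaches to $V$ a Cartan graph
with a finite root system. Next, finite Cartan graphs of rank two are described
by triangulated polygons, building on \cite{CH}. Finally, every triangulation
is shown to contain one of a few local patterns.

Our observation is that these patterns are forced by boundedness alone, and
that boundedness can be seen directly. We never form the Nichols algebra of a
reflected braiding. Instead, reflections change the generators of an algebra
of operators on subspaces of one fixed finite dimensional graded space
(Lemma~\ref{l-refl}). The degrees of these operators are bounded for a trivial
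reason, and looking at a longest one yields the patterns
(Lemma~\ref{l-pattern}). These two lemmas replace all three layers. In
particular we need not know that roots are positive or negative, that they
describe a basis of $\cB(V)$, or that they wind exactly once around the origin.
The only fact about $\cB(V)$ which we take from the literature is that it is a
graded braided bialgebra.

Several ingredients have a history. The new generators in Lemma~\ref{l-refl},
and commutator formulas of the kind used there, are those of the Lusztig
isomorphisms in \cite{H5}. Following one finite dimensional module through
successive reflections is familiar from Lie superalgebras and from \cite{AYY}.
The patterns in Lemma~\ref{l-pattern} are those of \cite[Sect.~4]{WH}. The
longest vector argument is known for lattice polygons \cite[Lemma~1.3]{HM}, and
iterated contraction is used to find patterns in \cite{C}. The concluding
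arithmetic with roots of unity is of the same kind as in \cite{H4,WH}, and the
classes of diagrams met there already appear in \cite[Figure~1]{H4}. Everything
we use from these sources is proved below.

Section~\ref{s-adm} contains the algebraic part of the argument, and
Section~\ref{s-main} states the theorem. In Section~\ref{s-chain} we construct
a bounded sequence of lattice vectors and find the patterns. In
Section~\ref{s-class} the patterns leave three cases to be solved, and the list
is read off. For Nichols algebras our conventions are those of \cite{AS}.

\section{Nichols algebras and admissible bases}
\label{s-adm}

Throughout, $k$ is a field of characteristic zero, $R_n\subset k$ is the set of
primitive $n$th roots of unity, $R_{\ge n}=\bigcup_{l\ge n}R_l$, and
$(n)_q=1+q+\dots+q^{n-1}$. Let $G$ be an abelian group and $V$ a
two-dimensional Yetter--Drinfel'd module over $kG$ of diagonal type. Thus $V$
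has a \emph{canonical basis} $x_1,x_2$, meaning that the coaction sends $x_i$
to $g_i\ot x_i$ with $g_i\in G$, and $g_i.x_j=q_{ij}x_j$ with
$q_{ij}\in k^\times$. We assume that $\dim_k\cB(V)<\infty$.

Let $\alpha_1,\alpha_2$ be the standard basis of $\ZZ^2$ and $\chi$ the
bicharacter with $\chi(\alpha_i,\alpha_j)=q_{ij}$. Recall \cite{AS} that
$\cB(V)$ is a $\ZZ^2$-graded algebra and coalgebra, generated as an algebra by
the primitive elements $x_i$ of degree $\alpha_i$. The coproduct $\Delta$ is
multiplicative for the product
$(a\ot b)(c\ot d)=\chi(\deg b,\deg c)\,ac\ot bd$.

Adjoin two indeterminates and put $W_0=k(t_1,t_2)\ot_k\cB(V)$. This is a finite
dimensional graded vector space over $k(t_1,t_2)$. For
$\mu=(\mu_1,\mu_2)\in\ZZ^2$ define operators on $W_0$ by
\[
K_\mu w=t_1^{\mu_1}t_2^{\mu_2}\,\chi(\mu,\deg w)\,w,\qquad
L_\mu w=\chi(\deg w,\mu)^{-1}\,w .
\]
They are multiplicative in $\mu$ and preserve every graded subspace. Because of
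the indeterminates, $K_\mu-\lambda L_\mu$ is invertible for all $\mu\ne0$ and
$\lambda\in k$. An operator $T$ of degree $\gamma$ satisfies
\begin{equation}\label{e-KL}
K_\mu T=\chi(\mu,\gamma)\,TK_\mu,\qquad TL_\mu=\chi(\gamma,\mu)\,L_\mu T .
\end{equation}
Brackets will always denote ordinary commutators.

\begin{defin}
A basis $(\alpha,\beta)$ of $\ZZ^2$ is \emph{admissible} if some nonzero graded
subspace $W\subset W_0$ has endomorphisms $E_\mu$ of degree $\mu$ and $F_\mu$
of degree $-\mu$, for $\mu\in\{\alpha,\beta\}$, such that
\begin{equation}\label{e-EF}
[E_\mu,F_\nu]=\delta_{\mu\nu}(K_\mu-L_\mu),\qquad \mu,\nu\in\{\alpha,\beta\}.
\end{equation}
\end{defin}

\begin{lemma}\label{l-start}
The basis $(\alpha_1,\alpha_2)$ is admissible. Only finitely many vectors belong
to an admissible basis.
\end{lemma}

\begin{proof}
Let $\partial_i(w)\ot x_i$ and $x_i\ot\partial_i'(w)$ be the components of
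$\Delta(w)$ in $\cB(V)\ot x_i$ and $x_i\ot\cB(V)$. From
$\Delta(x_jw)=(x_j\ot1+1\ot x_j)\Delta(w)$ we get
\[
\partial_i(x_jw)=x_j\partial_i(w)+\delta_{ij}\chi(\alpha_i,\deg w)w,\qquad
\partial_i'(x_jw)=q_{ji}x_j\partial_i'(w)+\delta_{ij}w .
\]
So if $E_{\alpha_j}$ is left multiplication by $x_j$, then
$[t_i\partial_i,E_{\alpha_j}]=\delta_{ij}K_{\alpha_i}$ and
$[L_{\alpha_i}\partial_i',E_{\alpha_j}]=\delta_{ij}L_{\alpha_i}$. Hence
\eqref{e-EF} holds on $W_0$ with
$F_{\alpha_i}=L_{\alpha_i}\partial_i'-t_i\partial_i$.

For any admissible basis, \eqref{e-EF} forces $E_\mu\ne0$. Thus $\mu$ is a
difference of two degrees occurring in $W_0$.
\end{proof}

For $q\in R_{\ge2}$ and $r\in k^\times$ put
\[
m(q,r)=\min\{n\ge0\mid q^nr=1\text{ or }q^{n+1}=1\}.
\]

\begin{lemma}\label{l-refl}
Let $(\alpha,\beta)$ be admissible, $q=\chi(\alpha,\alpha)$ and
$r=\chi(\alpha,\beta)\chi(\beta,\alpha)$. Then $q\in R_{\ge2}$, and
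$(-\alpha,\beta+m\alpha)$ is admissible for $m=m(q,r)$.
\end{lemma}

\begin{proof}
Choose $W$ in the definition of smallest dimension, and write $E,F,K,L$ for
$E_\alpha,F_\alpha,K_\alpha,L_\alpha$. Relations \eqref{e-KL} and \eqref{e-EF}
are preserved if we interchange $E_\mu$ with $F_\mu$ and $K_\mu$ with $L_\mu$,
reverse the grading, and swap the arguments of $\chi$. This \emph{symmetry}
does not change $q$ or $r$.

\emph{Step 1. A vanishing criterion.} Give $a\alpha+b\beta$ the height $a+b$.
We claim:
\begin{itemize}
\item[$(*)$] a homogeneous endomorphism $T$ of $W$ of positive height which
commutes with $F$ and $F_\beta$ is zero.
\end{itemize}
Indeed, a homogeneous vector $w\ne0$ of maximal height in $W$ is killed by $E$,
$E_\beta$ and $T$. By \eqref{e-EF}, the span of the images of $w$ under
monomials in $F$ and $F_\beta$ is stable under all four generators. By
minimality it equals $W$, and $T$ kills it.

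For $n\ge1$ we have
\[
[E^n,F]=\sum_{j=0}^{n-1}E^j(K-L)E^{n-1-j}=(n)_q\,E^{n-1}(K-q^{1-n}L).
\]
The operator $E$ is nilpotent because of its degree. Taking the least $n$ with
$E^n=0$ gives $(n)_q=0$, so $q\in R_{\ge2}$. Conversely, by $(*)$ the same
formula shows that $E^n=0$ whenever $n\ge1$ and $q^n=1$.

\emph{Step 2. Commutators.} For $n\ge0$ put $\gamma_n=\beta+n\alpha$,
$u_n=\chi(\alpha,\gamma_n)$, $v_n=\chi(\gamma_n,\alpha)$, and
\[
X_0=E_\beta,\quad X_{n+1}=EX_n-u_nX_nE,\qquad
Y_0=F_\beta,\quad Y_{n+1}=FY_n-v_nY_nF .
\]
Put also $X_{-1}=Y_{-1}=0$, $a_n=(n)_q(1-q^{n-1}r)$ and
$h_n=\prod_{j=1}^n(-a_j)$. Since $u_nv_n=q^{2n}r$, we have $a_0=0$ and
$a_{n+1}=qa_n+1-u_nv_n$. We claim that
\begin{gather}
[X_n,F]=-a_nLX_{n-1},\qquad [E,Y_n]=a_nKY_{n-1},\label{e-a}\\
[X_n,Y_n]=h_n(K_{\gamma_n}-L_{\gamma_n}),\qquad
[X_n,Y_{n+1}]=h_{n+1}FL_{\gamma_n}.\label{e-b}
\end{gather}
The proof uses the Leibniz rule and these instances of \eqref{e-KL}:
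\begin{gather*}
KX_n=u_nX_nK,\quad X_nL=v_nLX_n,\quad LY_n=v_nY_nL,\quad
EL=qLE,\quad LF=qFL,\\
EL_{\gamma_n}=u_nL_{\gamma_n}E,\quad L_{\gamma_n}F=u_nFL_{\gamma_n},\quad
FK_{\gamma_n}=v_nK_{\gamma_n}F .
\end{gather*}
The first formula in \eqref{e-a} follows by induction from
\begin{align*}
[X_{n+1},F]&=(K-L)X_n-u_nX_n(K-L)-a_n(ELX_{n-1}-u_nLX_{n-1}E)\\
&=(u_nv_n-1-qa_n)LX_n ,
\end{align*}
and the second by symmetry. The two formulas in \eqref{e-b} are proved
alternately, starting from $[X_0,Y_0]=K_\beta-L_\beta$. Expanding $Y_{n+1}$ in
the first computation and $X_{n+1}$ in the second, and using \eqref{e-a},
we get
\begin{align*}
[X_n,Y_{n+1}]&=-a_nL[X_{n-1},Y_n]+F[X_n,Y_n]-v_n[X_n,Y_n]F\\
&=h_n(-qa_n-1+u_nv_n)FL_{\gamma_n}=h_{n+1}FL_{\gamma_n},\\[1ex]
[X_{n+1},Y_{n+1}]&=-a_{n+1}K[X_n,Y_n]+E[X_n,Y_{n+1}]-u_n[X_n,Y_{n+1}]E\\
&=h_{n+1}\bigl(K(K_{\gamma_n}-L_{\gamma_n})+(K-L)L_{\gamma_n}\bigr)
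=h_{n+1}(K_{\gamma_{n+1}}-L_{\gamma_{n+1}}).
\end{align*}

\emph{Step 3. New generators.} By the definition of $m$ we have $h_m\ne0$ and
$a_{m+1}=0$. So $X_{m+1}$ commutes with $F$. The recursion
$[X_{n+1},F_\beta]=E[X_n,F_\beta]-u_n[X_n,F_\beta]E$ gives
\[
[X_{m+1},F_\beta]=v_0^{-m-1}\prod_{j=0}^{m}(1-q^jr)\;K_\beta E^{m+1}.
\]
This is zero, since either $q^mr=1$, or $q^{m+1}=1$ and then $E^{m+1}=0$.
Hence $X_{m+1}=0$ by $(*)$, and $Y_{m+1}=0$ by symmetry. Now set
\[
E_{-\alpha}=FL^{-1},\qquad F_{-\alpha}=K^{-1}E,\qquad
E_{\gamma_m}=X_m,\qquad F_{\gamma_m}=h_m^{-1}Y_m .
\]
The equations $X_{m+1}=0$ and $Y_{m+1}=0$ say that
$[E_{\gamma_m},F_{-\alpha}]=0$ and $[E_{-\alpha},F_{\gamma_m}]=0$. The relation
for $[E_{\gamma_m},F_{\gamma_m}]$ is in \eqref{e-b}. Finally, $KL$ commutes with
$E$ and $F$, so
$[E_{-\alpha},F_{-\alpha}]=[F,E]K^{-1}L^{-1}=K^{-1}-L^{-1}$.
\end{proof}

\section{The main result}
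\label{s-main}

\begin{thm}[Heckenberger \cite{H2}]\label{t-main}
Let $k$ be a field of characteristic zero, $G$ an abelian group, and $V$ a
two-dimensional Yetter--Drinfel'd module over $kG$ of diagonal type with
$\dim_k\cB(V)<\infty$. Then $V$ has a canonical basis for which
\[
q=q_{11},\qquad r=q_{12}q_{21},\qquad s=q_{22}
\]
satisfy $r=1$ or $rs=1$ or $s=-1$ or $s\in R_3$. More precisely, the basis can
be chosen so that one of the following holds.
\begin{enumerate}
\item $r=1$ and $q,s\in R_{\ge2}$.
\item $r\ne1$, $rs=1$, and one of

\begin{tabular}{ll}
\textup{(2a)} $qr=1$, $r\in R_{\ge2}$; &
\textup{(2b)} $q=-1$, $r\in R_{\ge3}$;\\
\textup{(2c)} $q\in R_3$, $r\in R_{\ge2}$, $qr\ne1$; &
\textup{(2d)} $q\in R_{\ge4}$, $r\in\{q^{-2},q^{-3}\}$;\\
\textup{(2e)} $r\in R_8$, $q=r^2$; &
\textup{(2f)} $r\in R_{24}$, $q=r^6$;\\
\textup{(2g)} $r\in R_{30}$, $q=r^{12}$.
\end{tabular}
\item $1\notin\{r,qr,rs\}$, $s=-1$, $q\in R_2\cup R_3$, and one of

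\begin{tabular}{ll}
\textup{(3a)} $q=-1$, $r\in R_{\ge3}$; &
\textup{(3b)} $q\in R_3$, $r\in\{q,-q\}$;\\
\textup{(3c)} $qr\in R_{12}$, $q=(qr)^4$; &
\textup{(3d)} $r\in R_{12}$, $q=-r^2$;\\
\textup{(3e)} $r\in R_9$, $q=r^{-3}$; &
\textup{(3f)} $r\in R_{24}$, $q=-r^4$;\\
\textup{(3g)} $r\in R_{30}$, $q=-r^5$.
\end{tabular}
\item $1\notin\{r,qr,rs\}$, $s=-1$, $q\notin R_2\cup R_3$, and one of

\begin{tabular}{ll}
\textup{(4a)} $q\in R_{\ge5}$, $r=q^{-2}$; &
\textup{(4b)} $q\in R_5\cup R_8\cup R_{12}\cup R_{14}\cup R_{20}$, $r=q^{-3}$;\\
\textup{(4c)} $q\in R_{10}\cup R_{18}$, $r=q^{-4}$; &
\textup{(4d)} $q\in R_{14}\cup R_{24}$, $r=q^{-5}$;\\
\textup{(4e)} $r\in R_8$, $q=r^{-2}$; &
\textup{(4f)} $r\in R_{12}$, $q=r^{-3}$;\\
\textup{(4g)} $r\in R_{20}$, $q=r^{-4}$; &
\textup{(4h)} $r\in R_{30}$, $q=r^{-6}$.
\end{tabular}
\item $1\notin\{r,qr,rs\}$, $q\ne-1$, $s\in R_3$, and one of

\begin{tabular}{l}
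\textup{(5a)} $qr\in R_{12}$, $q=(qr)^4$, $s=-(qr)^2$;\\
\textup{(5b)} $r\in R_{12}$, $q=s=-r^2$;\\
\textup{(5c)} $r\in R_{24}$, $q=r^{-6}$, $s=r^{-8}$;\\
\textup{(5d)} $q\in R_{18}$, $r=q^{-2}$, $s=-q^3$;\\
\textup{(5e)} $q\in R_{30}$, $r=q^{-3}$, $s=-q^5$.
\end{tabular}
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{H2} the hypothesis on $V$ is worded as complete reducibility of the
$kG$-action, which is understood there to provide a canonical basis. The
converse of the theorem is the subject of \cite{H1} and is not reproved here.
\end{rem}

\section{Construction of a bounded chain}
\label{s-chain}

\step
The \emph{diagram} of an admissible basis $(\alpha,\beta)$ is the triple
\[
(q,r,s)=\bigl(\chi(\alpha,\alpha),\ \chi(\alpha,\beta)\chi(\beta,\alpha),\
\chi(\beta,\beta)\bigr),
\]
drawn as an edge $r$ joining the vertices $q$ and $s$. Exchanging $\alpha$ and
$\beta$ preserves admissibility and \emph{transposes} the diagram. By
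Lemma~\ref{l-refl} both vertices lie in $R_{\ge2}$. The basis
$(-\alpha,\beta+m\alpha)$, where $m=m(q,r)$, is called the \emph{reflection} at
$\alpha$. Its diagram is $(q,\,q^{-2m}r^{-1},\,q^{m^2}r^ms)$. If $q\in R_N$,
there are two possibilities.
\begin{itemize}
\item[(R1)] $r$ is a power of $q$. Then $r=q^{-m}$, $m<N$, and the diagram does
not change.
\item[(R2)] $r^N\ne1$. Then $m=N-1$, and the new diagram is
$(q,\,q^2r^{-1},\,qr^{N-1}s)$.
\end{itemize}
In both cases the new edge $r'$ satisfies $m(q,r')=m$, so reflecting twice
restores the basis. Note that $m=0$ if and only if $r=1$.

\step\label{ss-string}
If $q_{12}q_{21}=1$, then part 1 of Theorem~\ref{t-main} holds by
Lemmas~\ref{l-start} and~\ref{l-refl}. From now on let $q_{12}q_{21}\ne1$.

By a \emph{chain} we mean a bounded sequence $(\beta_j)_{j\in\ZZ}$ in $\ZZ^2$
in which any two consecutive terms are linearly independent and
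\[
\beta_{j-1}+\beta_{j+1}=c_j\beta_j\qquad\text{with integers }c_j\ge1 .
\]
Start from $(-\beta_0,\beta_1)=(\alpha_1,\alpha_2)$ and reflect repeatedly in
both directions, so that $(-\beta_j,\beta_{j+1})$ is the reflection of
$(\beta_j,-\beta_{j-1})$ at $\beta_j$. All these bases are admissible by
Lemma~\ref{l-refl}, so the $\beta_j$ are bounded by Lemma~\ref{l-start}. Their
diagrams fit together into a \emph{string}
\[
\cdots\ p_{j-1}\edge{r_{j-1}}p_j\edge{r_j}p_{j+1}\ \cdots
\]
with $p_j=\chi(\beta_j,\beta_j)\in R_{\ge2}$. The $\beta_j$ satisfy the above
recursion with
\[
c_j=m(p_j,r_{j-1})=m(p_j,r_j).
\]
Since $r_0\ne1$, induction gives $r_j\ne1$ and $c_j\ge1$ for all $j$. Thus
$(\beta_j)$ is a chain.

\step
It remains to see what boundedness means for the coefficients.

\begin{lemma}\label{l-pattern}
The sequence $(c_j)$ of any chain contains, possibly in reverse order, a block
of consecutive terms of one of the forms
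\[
(1,1),\qquad (1,2,a),\qquad (2,1,b),\qquad (1,3,1,b),\qquad
\text{where }a\le3,\ b\le5 .
\]
\end{lemma}

\begin{proof}
Every chain has a coefficient $1$. Indeed, let $\beta_j$ have maximal Euclidean
length. Since $c_j\ne0$, the vectors $\beta_{j-1}$ and $\beta_{j+1}$ are
independent, and therefore
\[
c_j|\beta_j|<|\beta_{j-1}|+|\beta_{j+1}|\le2|\beta_j| .
\]

Suppose that neither $(1,1)$ nor $(1,2,1)$ occurs. Delete all $\beta_j$ with
$c_j=1$. Each of them is the sum of its two neighbours. Substituting these sums
in the recursion shows that the remaining vectors form a chain with
coefficients $c_j'=c_j-e_j\ge1$, where $e_j\le2$ is the number of deleted
neighbours of $\beta_j$. We have $c_i'=1$ exactly when $c_i$ is the $2$ of a
block $(1,2)$ or $(2,1)$, or the $3$ of a block $(1,3,1)$. Since the new chain
has a coefficient $1$, we conclude that \emph{every chain contains $(1,1)$,
$(1,2)$, $(2,1)$ or $(1,3,1)$.}

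Apply this conclusion to the new chain. It has a term $\beta_j$ with
$c_j'\le3$ which has a neighbour $\beta_i$ in the new chain with $c_i'=1$, and
two such neighbours if $c_j'=3$. If a deleted term lies between $\beta_j$ and
some such $\beta_i$, we obtain the block $(2,1,c_j)$ or $(1,3,1,c_j)$, and
$c_j\le c_j'+2\le5$. Otherwise $e_j\le1$, and $e_j=0$ if $c_j'=3$, so that
$c_j\le3$. Also $e_i\le1$, and we obtain the block $(1,2,c_j)$.
\end{proof}

\section{The classification}
\label{s-class}

Fix a block as in Lemma~\ref{l-pattern} for the chain of
Subsection~\ref{ss-string}. It contains adjacent entries $c$ and $1$, where
$c=1$ for the first form, $c=2$ for the next two, and $c=3$ for the last. In
the last form we take the $1$ next to $b$. Let $(q,r,s)$ be the corresponding
diagram of the string, oriented so that $m(q,r)=c$ and $m(s,r)=1$. We first
determine this diagram, and then follow the string back to the diagram of $V$.

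Five series of diagrams will occur:
\begin{itemize}
\item[(S1)] $(q,q^{-c},q^c)$ with $c\in\{1,2,3\}$ and $q\in R_{\ge c+1}$;
\item[(S2)] $(q,q^{-1},-1)$ and $(-1,q,-1)$ with $q^2\ne1$;
\item[(S3)] $(q,q^{-2},-1)$ with $q^4\ne1$;
\item[(S4)] $(q,r,r^{-1})$ with $q\in R_3$ and $r^3\ne1$;
\item[(S5)] $(q,-q,-1)$ with $q\in R_3$.
\end{itemize}
Each vertex of $(q,r,s)$ satisfies (R1) or (R2). Up to transposition this gives
the following possibilities, where the numbers refer to the subsections below.
\[
\begin{array}{c|l|c|c}
c & & s=r^{-1} & s=-1,\ r^2\ne1\\ \hline
1 & r=q^{-1} & \text{(S1)} & \text{(S2)}\\
  & q=-1,\ r^2\ne1 & \text{(S2)} & \text{(S2)}\\ \hline
2 & r=q^{-2},\ q\in R_{\ge3} & \text{(S1)} & \text{(S3)}\\
  & q\in R_3,\ r^3\ne1 & \text{(S4)} & \text{\ref{ss-A}}\\ \hline
3 & r=q^{-3},\ q\in R_{\ge4} & \text{(S1)} & \text{\ref{ss-B}}\\
  & q\in R_4,\ r^4\ne1 & \text{\ref{ss-C}} & \text{\ref{ss-C}}
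\end{array}
\]
We shall use that $m(p,y)=n$ implies $p^ny=1$ or $p\in R_{n+1}$.

\step\label{ss-A}
Let $c=2$, $q\in R_3$, $s=-1$, $r^2\ne1$ and $r^3\ne1$. By (R2) the string
contains
\[
(-qr)\edge{r^{-1}}(-1)\edge{r}q\edge{q^2r^{-1}}(-qr^2).
\]
The block is $(2,1,b)$ or $(1,2,a)$, so $m(-qr,r^{-1})\le5$ or
$m(-qr^2,q^2r^{-1})\le3$. The next table lists the resulting conditions and
what they imply.
\[
\begin{array}{l|c|c|c|c|c}
 & n=1 & n=2 & n=3 & n=4 & n=5\\ \hline
(-qr)^n=r & q=-1 & r=q & r^2=-1 & qr^3=1 & r^4=-q\\
-qr\in R_{n+1} & r=q^2 & r\in\{-1,-q\} & r^2=-q & r^5=-q & r^3=1\\ \hline
(-qr^2)^nq^2=r & r=-1 & qr^3=1 & r^5=-q & &\\
-qr^2\in R_{n+1} & r=\pm q & r^2\in\{-1,-q\} & r^4=-q & &
\end{array}
\]
Our assumptions leave
\[
r=-q,\qquad r^2=-1,\qquad r^2=-q,\qquad qr^3=1,\qquad r^4=-q,\qquad r^5=-q .
\]
These are (S5), (3c), (3d), (3e), (3f) and (3g), in this order. In the last
case $(-qr)^5=1$, and $-qr\ne1$ because it is a vertex, so that indeed
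$r\in R_{30}$.

\step\label{ss-B}
Let $c=3$, $r=q^{-3}$, $s=-1$ and $q^6\ne1$. The string contains
\[
q\edge{q^{-3}}(-1)\edge{q^3}(-q^{-2}),
\]
and $b=m(-q^{-2},q^3)\le5$. Hence $q^{2b-3}=(-1)^b$ or $-q^{-2}\in R_{b+1}$.
As $q^6\ne1$, the first condition requires $b=4$ or $5$, and gives $q\in R_5$
or $R_{14}$. The second requires $b=2$, $3$ or $4$, and gives $q\in R_{12}$,
$R_8$ or $R_{20}$. This is (4b).

\step\label{ss-C}
Let $c=3$, $q\in R_4$ and $r^4\ne1$. Reflection at $q$ gives
$(q,r',s')=(q,-r^{-1},qr^3s)$. Because of the block $(1,3,1)$ we have
$m(s',r')=1$, that is, $r's'=1$ or $s'=-1$. If $s=r^{-1}$, then
$r's'=-qr\ne1$, and so $s'=-1$. Exchanging the two diagrams if necessary, we
may therefore assume that $s=-1$. Then $r's'=1$ means $q=r^{-2}$, and $s'=-1$
means $q=r^{-3}$. Since $r^4\ne1$, we get $r\in R_8$ or $r\in R_{12}$,
respectively. These are (4e) and (4f).

\step
Suppose that the diagram found so far belongs to one of the series. Then so
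does every diagram of the string, up to transposition. Indeed, by (R1) and (R2)
a reflection either fixes the diagram or
\begin{itemize}
\item exchanges the two diagrams of (S2),
\item replaces $q$ by $-q^{-1}$ in (S3),
\item replaces $r$ by $q^2r^{-1}$ in (S4), or
\item replaces $q$ by $q^2$ in (S5).
\end{itemize}
All vertices of the string lie in $R_{\ge2}$, so the parameters are roots of
unity. Hence, up to transposition, (S1) falls under (2a), (2c) or (2d); (S2)
under (2b) or (3a); (S3) under (3b) or (4a); (S4) under (2c); and (S5) under
(3b).

\step
There remain the diagrams (3c)--(3g), (4b), (4e) and (4f). In each row below,
$\xi$ is an arbitrary element of $R_n$, and the vertices and edges are given by
their exponents with respect to $\xi$. Under each edge stands the item of
Theorem~\ref{t-main} which that diagram or its transpose satisfies. In the
fourth row the first and last vertices are identified.
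\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{r|l}
n & \\ \hline
8 & [1]\ed{5}{4b}[4]\ed{3}{4e}[2]\ed{1}{2e}[7]\\
10 & [2]\ed{4}{4b}[5]\ed{6}{4c}[1]\\
12 & [1]\ed{9}{4b}[6]\ed{3}{3c}[4]\ed{5}{5b}[4]\ed{3}{3c}[6]\ed{9}{4b}[1]\\
12 & [6]\ed{1}{3d}[8]\ed{3}{5a}[4]\ed{5}{3d}[6]\ed{7}{4f}[3]\ed{11}{4f}[6]
\quad\text{(cyclic)}\\
14 & [1]\ed{11}{4b}[7]\ed{3}{4d}[5]\\
18 & [5]\ed{16}{4c}[9]\ed{2}{3e}[12]\ed{4}{5d}[7]\\
20 & [1]\ed{17}{4b}[10]\ed{3}{4g}[8]\ed{13}{4g}[10]\ed{7}{4b}[11]\\
24 & [5]\ed{23}{4d}[12]\ed{1}{3f}[16]\ed{7}{5c}[6]\ed{5}{2f}[19]\\
30 & [17]\ed{13}{2g}[6]\ed{29}{4h}[15]\ed{1}{3g}[20]\ed{9}{5e}[7]
\end{array}
\]
Each remaining diagram occurs in the table. Take $\xi=r$ for (3d), (3f) and
(3g); $\xi=qr^{-1}$ for (3c); $\xi=-r^5$ for (3e); $\xi=r^3$ for (4e); and
$\xi=r^{-1}$ for (4f). For (4b) take $\xi=q$, or $\xi=-q^3$ if $q\in R_5$.

Each row is closed under reflections. At an end vertex the adjacent edge is a
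power of the vertex, so (R1) applies. At every other vertex (R2) applies and
leads to the next diagram of the row. Explicitly, in each segment
$[u]\edge{y}[x]\edge{y'}[u']$, with $N$ the order of $\xi^x$, one has
\[
Ny\not\equiv0,\qquad y'\equiv2x-y,\qquad u'\equiv u+x+(N-1)y\pmod n .
\]
Hence all diagrams of the string lie in one row, up to transposition.

In every case, therefore, the diagram $(q_{11},q_{12}q_{21},q_{22})$ of $V$ or
its transpose is on the list. Transposition amounts to exchanging $x_1$ and
$x_2$, which gives another canonical basis. This proves
Theorem~\ref{t-main}.\qed

\end{document}
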